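\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathcal C}
\newcommand{\WW}{\mathscr W}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ric}}
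\newcommand{\vol}{\mathrm{vol}}
\newcommand{\HS}{\mathrm{HS}}

\title[A Zeroth Order Scattering Criterion for Dirac Operators]{A Zeroth Order Scattering Criterion for Dirac Operators, with an Application to Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ and $h$ be complete quasi-isometric metrics on a noncompact spin manifold. We prove that the wave operators of their Dirac operators, and of all powers of these, exist and are complete if $|h-g|$ is integrable against a weight determined by the local size of the curvatures and the volumes of balls. Nothing is assumed about the difference of the connections, the derivatives of the curvatures or the injectivity radii, and the curvatures may be unbounded. If they are bounded, the weight is the inverse volume of the unit ball, and examples show that the criterion is sharp. As an application, the absolutely continuous Dirac spectrum is constant along a complete Ricci flow of bounded curvature whenever the Ricci tensor of the initial metric is integrable against this weight.
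\end{abstract}

\subjclass[2020]{Primary 35P25, Secondary 53C27, 58J50, 53E20}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected noncompact manifold of dimension $n\ge2$ with a chosen topological spin structure, and let $g,h$ be complete quasi-isometric Riemannian metrics on $M$. Their Dirac operators $D_g$ and $D_h$ act in different Hilbert spaces, which are related by the identification operator
\[
I_{g,h}:\Gamma_{L^2}(M,\Sigma_gM)\longrightarrow\Gamma_{L^2}(M,\Sigma_hM)
\]
of Bourguignon and Gauduchon \cite{BG92}. We are interested in the following problem:

\smallskip
\emph{Is smallness of $h-g$ enough for the wave operators $\WW_\pm(D_h,D_g,I_{g,h})$ to exist and be complete, with no comparison of the two Levi-Civita connections?}
\smallskip

To state our answer, we write $\nabla^j$, $R_j$, $\sec_j$, $\mu_j$ and $B_j(x,t)$ for the connection, curvature tensor, sectional curvatures, volume measure and open balls of $j\in\{g,h\}$. Define $\mathscr A$ by $h=g(\mathscr A\,\cdot,\cdot)$. As in \cite{BoGu}, the zeroth and first order deviations of the metrics are
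\[
\delta_{g,h}(x):=\max_{\lambda\in\spec(\mathscr A(x))}|\lambda^{n/4}-\lambda^{-n/4}|,\qquad
\omega_{g,h}(x):=|\nabla^h-\nabla^g|_g(x).
\]
By quasi-isometry, $\delta_{g,h}$ is comparable to $|h-g|_g$. We call $r:M\to(0,1]$ a \emph{curvature scale} if it is $\frac12$-Lipschitz with respect to $g$ and if, for some constant $K$,
\begin{equation}\label{scale}
|\sec_g|\le Kr^{-2},\qquad |\sec_h|\le Kr^{-2}.
\end{equation}
Every pair of complete metrics has one, for instance
\[
r(x)=\inf_{y\in M}\Big\{\big(1+|R_g(y)|+|R_h(y)|\big)^{-1/2}+\tfrac12d_g(x,y)\Big\}.
\]
Our main result is the following (see Theorem \ref{main}).

\medskip
Suppose that one of the following two conditions holds.

a) For some curvature scale $r$,
\begin{equation}\label{condA}
\int_M\frac{\delta_{g,h}(x)}{r(x)\,\mu_g(B_g(x,r(x)))}\,\dd\mu_g(x)<\infty.
\end{equation}

b) $\Ric_g$ and $\Ric_h$ are bounded from below, and
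\begin{equation}\label{condB}
\int_M\bigg(\frac1{\mu_g(B_g(x,1))}\int_{B_g(x,1)}\delta_{g,h}^2(1+\omega_{g,h})^2\,\dd\mu_g\bigg)^{1/2}\frac{\dd\mu_g(x)}{\mu_g(B_g(x,1))}<\infty.
\end{equation}

Then for every integer $k\ge1$ the wave operators $\WW_\pm(D_h^k,D_g^k,I_{g,h})$ exist and are complete, and $\spec_{\mathrm{ac}}(D_h^k)=\spec_{\mathrm{ac}}(D_g^k)$.
\medskip

If both metrics have bounded curvature, then $r=1$ is a curvature scale and \eqref{condA} becomes
\begin{equation}\label{condGT}
\int_M\frac{\delta_{g,h}(x)}{\mu_g(B_g(x,1))}\,\dd\mu_g(x)<\infty.
\end{equation}
On a family of cylinders and cusps this condition is also necessary (Example \ref{ex1}). In particular, $\delta_{g,h}$ cannot be replaced by a higher power of itself. Moreover, for $n\geq3$ some information on $h$ beyond $\delta_{g,h}$ is indispensable: the wave operators can fail to exist although $g$ is flat and $\delta_{g,h}$ decays at any prescribed rate (Example \ref{ex2}).

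The closest earlier result, and the strongest one for this problem that we know of, is due to Boldt and G\"uneysu \cite{BoGu}. They assume that $R_g$, $R_h$ and $\omega_{g,h}$ are bounded. With $\Psi_j(x):=(1+\max_{B_j(x,1)}|\nabla^jR_j|)^2$, they require \eqref{condGT} with $\delta_{g,h}$ replaced by
\[
\max(\delta_{g,h}^2,\omega_{g,h}^2,\delta_{g,h}\Psi_g)\ \text{ for }k=1,\qquad
\max(\omega_{g,h},\delta_{g,h}\Psi_g,\delta_{g,h}\Psi_h)\ \text{ for }k=2.
\]
(They allow balls of any fixed radius, which makes no difference by volume comparison.) Both functions dominate $\delta_{g,h}$. So a) contains both parts of their main theorem, and it removes all conditions on $\omega_{g,h}$, the derivatives of the curvatures, and the global curvature bounds.

For the scalar Laplacian, zeroth order criteria go back to Hempel, Post and Weder \cite{HPW}. G\"uneysu and Thalmaier \cite{GT} eliminated the injectivity radius and obtained exactly \eqref{condGT} under lower Ricci bounds; see \cite{GM} for Kato bounds on the Ricci curvature. The results for the Hodge Laplacian in \cite{BGM,Bau} involve a first order deviation. The continuity theorem for the spin Dirac operator in \cite{BMR} also needs a bound on the derivative of the perturbation. We do not know whether lower Ricci bounds and \eqref{condGT} alone suffice for spinors. Part b) is what we can prove under such bounds.

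The obstacle to a zeroth order criterion is that the bundle map $\beta$ which induces $I_{g,h}$ depends on the metrics, so that $D_hI_{g,h}-I_{g,h}D_g$ contains $\nabla\beta$. Indeed, under our assumptions $I_{g,h}$ need not map the domain of $D_g$ to that of $D_h$. We deal with this in three steps. First, we apply Stokes' theorem to an $(n-1)$-form built from both Clifford multiplications. This lets us replace $\nabla\beta$ by $\nabla J$ for any other identification $J$ of the spin structures, with errors of second order in $\delta_{g,h}$, $J-\beta$ and $\nabla J$ (Theorem \ref{hpw}). Second, we construct locally a $J$ for which these errors are bounded by the $L^1$-norm of $\delta_{g,h}$ (Proposition \ref{rigid}). Here we borrow harmonic replacement and the use of a maximal function from the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}; see \cite{KMS,CDM} for Riemannian rigidity results. Such arguments control $\beta$ only up to sign, and we fix the sign by a homotopy argument. Injectivity radii are avoided by the classical device of working in tangent spaces, as in \cite{CGT}. Third, we use a variant of the Belopol'skii--Birman theorem that does not compare domains.

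For the Ricci flow we obtain the following (see Theorem \ref{flow}).

\medskip
Let $(g_s)_{s\in[0,S]}$ be a complete solution of $\partial_sg_s=-2\Ric_{g_s}$ with uniformly bounded curvature. If
\[
\int_M\frac{|\Ric_{g_0}(x)|}{\mu_{g_0}(B_{g_0}(x,1))}\,\dd\mu_{g_0}(x)<\infty,
\]
then $\WW_\pm(D_{g_s}^k,D_{g_0}^k,I_{g_0,g_s})$ exist and are complete for all $s\in[0,S]$ and $k\ge1$.
\medskip

The corresponding theorem in \cite{BoGu} compares positive times only, and it assumes integrability of suprema over time of $\Ric$ and of an expression in $\nabla\Ric$.

Section \ref{prel} fixes notation. Sections \ref{sechpw} and \ref{secrigid} carry out the first two steps above. Section \ref{secmain} contains the proof of the main result and the examples, and Section \ref{secflow} treats the Ricci flow. Appendix \ref{tools} states the classical results that we use, and Appendix \ref{abstract} proves the abstract scattering theorem.

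\section{Preliminaries}\label{prel}

Fix $L\ge1$ with $L^{-2}g\le h\le L^2g$. We abbreviate $\delta=\delta_{g,h}$, $\omega=\omega_{g,h}$, $\mu=\mu_g$ and $B=B_g$. The letters $c,C$ denote positive constants depending only on $n$, $L$ and the constant $K$ of the curvature assumption in force. Further dependencies are shown as subscripts, and $\asymp$ means comparability up to such constants. Thus $\delta\le C$ and $\delta\asymp|h-g|$, and the density $\varrho=\dd\mu_h/\dd\mu_g$ satisfies $|\varrho-1|\le C\delta$.

Let $c_j(X)$ be Clifford multiplication on $\Sigma_jM$. It is skew-adjoint, and $c_j(X)^2=-|X|_j^2$. All connections induced by $\nabla^g$ and $\nabla^h$ on $\Sigma_gM$, $\Sigma_hM$ and $\Hom(\Sigma_gM,\Sigma_hM)$ are denoted by $\nabla$. By \cite{BG92}, the isometry $\mathscr A^{-1/2}:(TM,g)\to(TM,h)$ lifts to the spin structures and induces a unitary bundle map
\[
\beta:\Sigma_gM\longrightarrow\Sigma_hM,\qquad \beta\,c_g(X)=c_h(\mathscr A^{-1/2}X)\,\beta.
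\]
The operator $I=I_{g,h}$ is given by $I\varphi=\beta\varphi$. Both $I^*I$ and $II^*$ are multiplication by $\varrho$.

A \emph{spin identification} is a section $J=\beta a$ of $\Hom(\Sigma_gM,\Sigma_hM)$, where $a$ is a smooth section of the bundle of groups $\Spin(TM,g)\subset\End(\Sigma_gM)$. In local spin frames $J$ is a $\Spin(n)$-valued function, so $J^{-1}\nabla_XJ$ takes values in $\mathfrak{spin}(n)$. Under $\mathfrak{spin}(n)\cong\mathfrak{so}(n)$, the element $\beta^{-1}\nabla_X\beta$ corresponds to $\mathscr A^{1/2}\circ\nabla_X^h\circ\mathscr A^{-1/2}-\nabla^g_X$. As $|\nabla^gh|\asymp\omega$, it follows that
\begin{equation}\label{dbeta}
|\nabla\beta|\le C|\nabla^gh|\le C\omega;
\end{equation}
see also \cite[Section 2]{BoGu}. Our main object is the sesquilinear form
\[
\CC(\psi,\varphi):=\int_M\big[(D_h\psi,\beta\varphi)-(\psi,\beta D_g\varphi)\big]\,\dd\mu_h.
\]

By completeness, $D_j$ is essentially self-adjoint on compactly supported smooth spinors. For $\lambda\ge1$ put $E_j^\lambda:=1_{[-\lambda,\lambda]}(D_j)$. Elliptic regularity shows that $\Dom(D_j)\subset W^{1,2}_{\mathrm{loc}}$ and that $\Ran E_j^\lambda$ consists of smooth spinors.

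\begin{lemma}\label{cacc}
Let $f$ be a bounded real Lipschitz function such that $f^2\mathrm{scal}_j^-$ is bounded, where $\mathrm{scal}_j^-\ge0$ is the negative part of the scalar curvature. Then for all $\psi\in\Dom(D_j)$,
\[
\int_Mf^2|\nabla\psi|^2\,\dd\mu\le C\int_M\big[f^2|D_j\psi|^2+(|\dd f|^2+f^2\mathrm{scal}_j^-)|\psi|^2\big]\dd\mu.
\]
\end{lemma}

\begin{proof}
For compactly supported smooth $\psi$, apply the integrated Lichnerowicz formula to $f\psi$ and use the Leibniz rule. Such $\psi$ form a core for $D_j$.
\end{proof}

\begin{remark}\label{hs}
Let $T$ be a linear map from a separable Hilbert space to measurable sections of a Hermitian bundle of rank $N$, with $|T\psi(x)|^2\le f(x)\|\psi\|^2$ for all $\psi$ and $x$. Summing over an orthonormal basis gives the Hilbert--Schmidt bound $\|T\|_{\HS}^2\le N\int f\,\dd\mu$.
\end{remark}

\section{A Dirac HPW-Estimate}\label{sechpw}

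The next theorem takes the place of the decomposition formulae of \cite{HPW,BoGu}, which are called HPW-formulae in \cite{BoGu}. It can be viewed as a nonlinear version of the fact that the first variation of a Dirac eigenvalue contains no derivative of the variation of the metric \cite{BG92}. Neither completeness nor curvature bounds are used in this section, and constants depend only on $n$ and $L$.

\begin{theorem}\label{hpw}
Let $J$ be a spin identification. Let $\psi$ and $\varphi$ be smooth sections of $\Sigma_hM$ and $\Sigma_gM$, at least one of them compactly supported. Then
\begin{multline*}
|\CC(\psi,\varphi)|\le C\int_M\big(\delta+|J-\beta|^2\big)\big(|\nabla\psi||\varphi|+|\psi||\nabla\varphi|\big)\,\dd\mu\\
+C\int_M\big(\delta+|J-\beta|\big)|\nabla J|\,|\psi||\varphi|\,\dd\mu.
\end{multline*}
\end{theorem}

Let $e_1,\dots,e_n$ be a local oriented $g$-orthonormal frame with dual frame $e^1,\dots,e^n$, and put $\gamma_i=c_g(e_i)$. The section $\Gamma=\gamma_1\cdots\gamma_n$ is globally defined, invertible and parallel. Let $\theta_j$ be the $\End(\Sigma_jM)$-valued $1$-form $X\mapsto c_j(X)$. For $T\in\Hom(\Sigma_gM,\Sigma_hM)$ define an $(n-1)$-form with values in the same bundle, and its components $Z_i(T)$, by
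\[
Z(T):=-\frac1{2^{n-1}}\sum_{l=0}^{n-1}\frac{\theta_h^{\,l}}{l!}\wedge T\,\frac{\theta_g^{\,n-1-l}}{(n-1-l)!}\,\Gamma^{-1}
=\sum_{i=1}^nZ_i(T)\,\iota_{e_i}\vol_g.
\]
The powers are exterior powers. Both Levi-Civita connections are torsion free, so $\dd^\nabla\theta_g=0$ and $\dd^\nabla\theta_h=0$. Hence every smooth section $T$ satisfies
\begin{equation}\label{dZ}
\dd^\nabla Z(T)=\sum_ie^i\wedge Z(\nabla_{e_i}T)=\sum_iZ_i(\nabla_{e_i}T)\,\vol_g.
\end{equation}

For $\mathsf K\subset\{1,\dots,n\}$ let $\gamma_{\mathsf K}$ and $e^{\mathsf K}$ be the products taken in increasing order. The $\gamma_{\mathsf K}$ with $|\mathsf K|$ even span the real even Clifford algebra, and they are traceless unless $\mathsf K=\emptyset$. For $a$ in this algebra, the coefficient $\langle a\rangle\in\R$ of $1$ is therefore the normalized trace of $a$.

\begin{lemma}\label{alg}
For every $a$ in the real even Clifford algebra of $(T_xM,g)$,
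\[
\big|Z_i(\beta a)-\langle a\rangle\beta\gamma_i\big|\le C\delta|a|.
\]
\end{lemma}

\begin{proof}
Define $Z^0$ like $Z$, but with $\beta\theta_g\beta^{-1}$ in place of $\theta_h$. Since $|\theta_h-\beta\theta_g\beta^{-1}|\le C\delta$, it suffices to show that $Z_i^0(\beta a)=\langle a\rangle\beta\gamma_i$.

Write $\hat\imath=\{1,\dots,n\}\setminus\{i\}$. We have $\theta_g^l/l!=\sum_{|\mathsf I|=l}e^{\mathsf I}\gamma_{\mathsf I}$. If $\hat\imath$ is the disjoint union of $\mathsf I$ and $\mathsf I'$, then $e^{\mathsf I}\wedge e^{\mathsf I'}\gamma_{\mathsf I}\gamma_{\mathsf I'}=e^{\hat\imath}\gamma_{\hat\imath}$. Also $-e^{\hat\imath}\gamma_{\hat\imath}\Gamma^{-1}=\gamma_i\,\iota_{e_i}\vol_g$. Consequently
\[
Z_i^0(\beta a)=\beta\Big(2^{1-n}\sum_{\mathsf I\subset\hat\imath}\gamma_{\mathsf I}\,a\,\gamma_{\mathsf I}^{-1}\Big)\gamma_i.
\]
For $|\mathsf K|$ even, $\gamma_{\mathsf I}\gamma_{\mathsf K}\gamma_{\mathsf I}^{-1}=(-1)^{|\mathsf I\cap\mathsf K|}\gamma_{\mathsf K}$. The sum of these signs over $\mathsf I\subset\hat\imath$ vanishes unless $\mathsf K\subset\{i\}$, which by parity means $\mathsf K=\emptyset$. So the bracket equals $\langle a\rangle$.
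\end{proof}

\begin{proof}[Proof of Theorem \ref{hpw}]
Write $J=\beta a$ and $\nabla_{e_i}J=\beta a\tau_i$ with $\tau_i\in\mathfrak{spin}(n)$. As $a$ is unitary and $\langle\tau_i\rangle=0$,
\begin{gather*}
0\le 1-\langle a\rangle=\tfrac12\big\langle(a-1)^*(a-1)\big\rangle\le C|J-\beta|^2,\\
|\langle a\tau_i\rangle|=|\langle(a-1)\tau_i\rangle|\le C|J-\beta||\nabla J|.
\end{gather*}
Lemma \ref{alg} therefore gives
\begin{equation}\label{Zest}
|Z_i(J)-\beta\gamma_i|\le C(\delta+|J-\beta|^2),\qquad |Z_i(\nabla_{e_i}J)|\le C(\delta+|J-\beta|)|\nabla J|.
\end{equation}
By \eqref{dZ} and Stokes' theorem for the compactly supported form $(\psi,Z(J)\varphi)$,
\begin{equation}\label{stokes}
\sum_i\int_M\big[(\nabla_{e_i}\psi,Z_i(J)\varphi)+(\psi,Z_i(J)\nabla_{e_i}\varphi)+(\psi,Z_i(\nabla_{e_i}J)\varphi)\big]\dd\mu=0,
\end{equation}
where the sum of the integrands does not depend on the frame. The vectors $v_i=\mathscr A^{-1/2}e_i$ are $h$-orthonormal, $|v_i-e_i|\le C\delta$, and $\beta\gamma_i=c_h(v_i)\beta$. Hence
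\[
\sum_i\big[(\nabla_{e_i}\psi,\beta\gamma_i\varphi)+(\psi,\beta\gamma_i\nabla_{e_i}\varphi)\big]
=-(D_h\psi,\beta\varphi)+(\psi,\beta D_g\varphi)+O(\delta|\nabla\psi||\varphi|).
\]
Insert this and \eqref{Zest} into \eqref{stokes}, and use $|\varrho-1|\le C\delta$ to pass from $\mu$ to $\mu_h$.
\end{proof}

\section{Rigidity Estimates}\label{secrigid}

In this section $r$ is a curvature scale and $V(x):=\mu(B(x,r(x)))$. On $B(x,r(x))$ we have $r\ge r(x)/2$, so the sectional curvatures are bounded there by $4Kr(x)^{-2}$. The Bishop--Gromov inequality gives
\begin{equation}\label{vol1}
\mu(B(x,tr(x)))\ge c\,t^nV(x)\qquad(0<t\le1).
\end{equation}
If $y\in B(x,r(x)/4)$, then $B(x,r(x)/2)\subset B(y,r(y))$ and $B(y,r(y)/2)\subset B(x,r(x))$. Thus
\begin{equation}\label{vol2}
r\asymp r(x)\quad\text{and}\quad V\asymp V(x)\qquad\text{on }B(x,r(x)/4).
\end{equation}
Let $\BB_t\subset\R^n$ be the open Euclidean ball of radius $t$ about $0$, and put $\Lambda:=200L^2$.

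\begin{lemma}\label{charts}
There is $\varepsilon=\varepsilon(n,L,K)>0$ with the following property. Let $x\in M$ and $\ell:=\varepsilon r(x)$. For $j\in\{g,h\}$ there is an orientation preserving local diffeomorphism $\Phi_j:\BB_\Lambda\to B(x,r(x)/4)$ with $\Phi_j(0)=x$ such that:
\begin{itemize}
\item[(i)] The coefficient matrix of $\bar j:=\ell^{-2}\Phi_j^*j$ satisfies $\frac14\le\bar j\le4$ and $\|\bar j\|_{C^{1,1/2}}\le C$, and the coordinate functions are $\bar j$-harmonic.
\item[(ii)] The multiplicities $N_t(y):=\#(\Phi_j^{-1}(y)\cap\BB_t)$ satisfy $N_{10}\le C\ell^n/V(x)$ on $M$ and $N_7\ge c\ell^n/V(x)$ on $B_j(x,\ell)$. In particular, for measurable $f\ge0$,
\begin{equation}\label{transfer}
\int_{\BB_{10}}f\circ\Phi_j\,\dd z\le\frac C{V(x)}\int_{B(x,r(x)/4)}f\,\dd\mu.
\end{equation}
\item[(iii)] There is a smooth injective map $u:\BB_{11}\to\BB_{44L}$ with $\Phi_h\circ u=\Phi_g$. It satisfies $\det\dd u>0$ and $|\dd u|,|(\dd u)^{-1}|\le4L$.
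\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\rho=r(x)/(L+2\sqrt K)$. Then $|\sec_j|\le\rho^{-2}$ on $B_j(x,\rho)$. By Rauch's theorem, $\exp_x^j$ is a local diffeomorphism on the ball of radius $\rho$ in $T_xM$. Apply (A1) of Appendix \ref{tools} to the pulled back metric on this ball. With the resulting map $\chi$, composed with a reflection if necessary, put $\Phi_j(z)=\exp^j_x\chi(\ell z/\rho)$. For small $\varepsilon$ this is defined on $\BB_\Lambda$, satisfies (i), and has image in $B_j(x,2\Lambda\ell)\subset B(x,r(x)/4)$.

(ii) By (i), a path of $j$-length $t\ell$ starting at $\Phi_j(z)$ has a unique lift starting at $z$, of Euclidean length at most $2t$, provided that $|z|+2t<\Lambda$. Distinct lifts of a path have distinct endpoints. A point of $\Phi_j(\BB_t)$ can be joined to any point of $B_j(x,\ell)$ by a path shorter than $(2t+1)\ell$. Therefore
\[
\sup_MN_t\le\inf_{B_j(x,\ell)}N_{5t+2}\qquad(t\le10).
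\]
Moreover $\int N_t\,\dd\mu_j\asymp\ell^n$ for $1\le t\le52$, and $N_1$ vanishes outside $B_j(x,2\ell)$. The balls $B_j(x,\ell)$ and $B_j(x,2\ell)$ have volume $\asymp V(x)$ by \eqref{vol1}. Taking $t=10$ and $t=1$ gives the two bounds.

(iii) The path $t\mapsto\Phi_g(tz)$, $t\in[0,1]$, has $h$-length at most $2L\ell|z|$. Let $u(z)$ be the endpoint of its $\Phi_h$-lift starting at $0$. Lifts depend continuously on the path, so $u$ is continuous, hence smooth. The bounds follow from (i). In the same way we get $u':\BB_{44L}\to\BB_{176L^2}$ with $\Phi_g\circ u'=\Phi_h$ and $u'(0)=0$. Uniqueness of lifts gives $u'\circ u=\mathrm{id}$.
\end{proof}

\begin{proposition}\label{rigid}
Fix $x\in M$, and pull back $g$, $h$ and all associated objects by $\Phi_g$. There is a spin identification $J$ over $\BB_8$ such that
\[
m_x:=\delta+|J-\beta|^2+\ell\,(\delta+|J-\beta|)\,|\nabla J|
\]
satisfies $m_x\le C$ and $\int_{\BB_8}m_x\,\dd z\le C\eta$, where $\eta:=\int_{\BB_{10}}\delta\,\dd z$.
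\end{proposition}

\begin{proof}
Multiplying both metrics by $\ell^{-2}$ does not affect $\delta$, $\beta$ or the connections, and it turns $\ell|\nabla J|$ into $|\nabla J|$. So we work with $\bar g$ and $\hat h:=u^*\bar h=\ell^{-2}\Phi_g^*h$.

Let $Q_j$ be the positive square root of the matrix $\bar j$. The columns of $Q_j^{-1}$ form a $\bar j$-orthonormal frame. Its connection form $\alpha_j$, regarded as $\mathfrak{spin}(n)$-valued, is bounded in $C^{0,1/2}$. For $\hat h$ we use the frame pulled back by $u$. The frames lift to spin frames over the ball. Spin identifications then become smooth maps $J:\BB_8\to\Spin(n)$, with
\begin{equation}\label{nablaJ}
\nabla J=\dd J+(u^*\alpha_h)J-J\alpha_g.
\end{equation}
Let $\Pi(F)=F(F^TF)^{-1/2}$ be the polar retraction $\GL_+(n)\to\SO(n)$. In our frames, $\beta$ is a lift of $\Pi(F)$, where
\[
F:=(Q_h\circ u)\,\dd u\,Q_g^{-1}.
\]
Below we choose $\eta_0=\eta_0(n,L,K)\in(0,1)$. If $\eta\ge\eta_0$, a constant $J$ has the required properties, by \eqref{nablaJ}. So assume $\eta<\eta_0$.

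\emph{Step 1: harmonic replacement.} For a metric $b$ put $A_b=\sqrt{\det b}\;b^{-1}$. The components of $u$ are $\hat h$-harmonic, so
\[
\Div(A_{\bar g}\nabla u)=\Div X,\qquad X:=(A_{\bar g}-A_{\hat h})\nabla u,\qquad |X|\le C\delta.
\]
Let $w$ solve $\Div(A_{\bar g}\nabla w)=\Div X$ on $\BB_{10}$ with zero boundary values, and put $v=u-w$. Since $\delta\le C$, (A2) and the Sobolev embedding give
\begin{equation}\label{west}
\|w\|_{W^{1,p}(\BB_{10})}\le C_p\eta^{1/p}\quad(1<p<\infty),\qquad \|w\|_\infty\le C\eta^{1/(2n)}.
\end{equation}
For small $\eta_0$ the map $v$ takes values in $\BB_{44L+1}\subset\BB_\Lambda$. Its components are $\bar g$-harmonic, so $\|v\|_{C^{2,1/2}(\BB_9)}\le C$ by (A2). In particular $|\dd w|\le C$ on $\BB_9$. On this ball the tensor $h':=v^*\bar h$ is bounded in $C^{1,1/2}$, and
\[
|h'-\bar g|\le C(\delta+|w|+|\dd w|),\qquad\text{so}\qquad\|h'-\bar g\|_{L^2(\BB_9)}\le C\eta^{1/2}.
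\]
Interpolation between $L^2$ and $C^{1,1/2}$ yields $q=q(n)\in(0,\frac1{4n}]$ with
\begin{equation}\label{hprime}
\|h'-\bar g\|_{C^1(\BB_9)}\le C\eta^q.
\end{equation}
For small $\eta_0$ we thus have $\frac12\bar g\le h'\le2\bar g$. Hence $F_0:=(Q_h\circ v)\,\dd v\,Q_g^{-1}$ is bounded with bounded inverse on $\BB_9$, and $P:=F_0^{-1}F$ satisfies
\begin{equation}\label{Pest}
|P-1|\le C(|w|+|\dd w|).
\end{equation}

\emph{Step 2: the sign.} We show that one lift of $P$ to the double cover $\widetilde{\GL}_+(n)$ is close to $1$, rather than to $-1$, outside a set of measure at most $C\eta$. For $t_0\in(0,\frac12)$, to be fixed shortly, let
\[
\mathcal G:=\Big\{z\in\BB_8:\ t^{-n}\int_{z+\BB_t}|\dd w|^{2n}\le t_0^{2n}\ \text{ for all }0<t\le1\Big\}.
\]
The Hardy--Littlewood maximal inequality and \eqref{west} give
\begin{equation}\label{bad}
|\BB_8\setminus\mathcal G|\le Ct_0^{-2n}\eta.
\end{equation}
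By Morrey's inequality, $|w(z')-w(z)|\le Ct_0|z'-z|$ for $z\in\mathcal G$ and $|z'-z|\le1$.

Let $\mathcal M\supset\GL(n)$ be the space of continuous maps $S^{n-1}\to\R^n\setminus\{0\}$. Let $\mathcal U\subset\mathcal M$ be the convex set of maps at uniform distance at most $\frac12$ from the inclusion. For $z\in\BB_8$, $0<t\le t_0$ and $\xi\in S^{n-1}$ put $\xi'=Q_g(z)^{-1}\xi$ and
\[
H(z,t)(\xi):=F_0(z)^{-1}Q_h(u(z))\,\frac{u(z+t\xi')-u(z)}t,\qquad H(z,0):=P(z).
\]
Because $u$ is an injective immersion, $H$ is a continuous map $\BB_8\times[0,t_0]\to\mathcal M$. Writing $u=v+w$ and using the $C^2$-bound on $v$, we find
\[
|H(z,t)(\xi)-\xi|\le C\Big(t+|w(z)|+\frac{|w(z+t\xi')-w(z)|}t\Big).
\]
If $z\in\mathcal G$ or $t=t_0$, the right side is at most $C(t_0+\|w\|_\infty/t_0)$, with $C$ independent of $t_0$. Fix first $t_0$ and then $\eta_0$ so small that $\mathcal G\neq\emptyset$ and
\begin{equation}\label{inU}
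H(z,t)\in\mathcal U\qquad\text{whenever }z\in\mathcal G\text{ or }t=t_0.
\end{equation}
In particular $|P-1|\le\frac12$ on $\mathcal G$. By connectedness, $P$ and $F_0$ have positive determinant on $\BB_8$.

For $z_0,z_1\in\mathcal G$ consider the loop in $\GL_+(n)$ that runs straight from $1$ to $P(z_0)$, follows $P$ over the segment $[z_0,z_1]$, and returns straight to $1$. By \eqref{inU}, $H$ maps the three sides of the rectangle $[z_0,z_1]\times[0,t_0]$ other than $t=0$ into $\mathcal U$. So the loop is homotopic in $\mathcal M$ to a loop in $\mathcal U$, and hence is contractible in $\mathcal M$. By (A5) it is contractible in $\GL_+(n)$. It follows that $P$ has a lift $\tilde P:\BB_8\to\widetilde{\GL}_+(n)$ with this property: for \emph{every} $z\in\mathcal G$, the lift starting at $1$ of the straight path from $1$ to $P(z)$ ends at $\tilde P(z)$.

\emph{Step 3: the identification.} Let $\tilde\Pi:\widetilde{\GL}_+(n)\to\Spin(n)$ be the retraction covering $\Pi$, and let $\tilde F$ be the lift of $F$ with $\beta=\tilde\Pi(\tilde F)$. Define
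\[
J:=\tilde\Pi(\tilde F\tilde P^{-1}).
\]
This is a smooth lift of $\Pi(F_0)$. At points of $\mathcal G$, Step 2 shows that $J$ and $\beta$ are joined by a lift of the path $t\mapsto\Pi\big(F_0(1+t(P-1))\big)$, whose length is at most $C|P-1|$. Elsewhere $|J-\beta|\le C$. So \eqref{west}, \eqref{Pest} and \eqref{bad} imply
\begin{equation}\label{Jbeta}
\|J-\beta\|_{L^p(\BB_8)}\le C_p\eta^{1/p}\qquad(1<p<\infty).
\end{equation}

Up to sign, $J$ is the Bourguignon--Gauduchon map of the pair $(\bar g,h')$, if for $h'$ we use the frame pulled back by $v$. Applying \eqref{dbeta} to this pair and using \eqref{hprime}, we get $|\dd J+(v^*\alpha_h)J-J\alpha_g|\le C\eta^q$. Furthermore $|u^*\alpha_h-v^*\alpha_h|\le C(|w|^{1/2}+|\dd w|)$. By \eqref{nablaJ}, \eqref{west} and $q\le\frac1{4n}$,
\[
|\nabla J|\le C(\eta^q+|\dd w|)\le C.
\]
Thus $m_x\le C$ and $m_x\le C(\delta+|J-\beta|^2+|\dd w|^2+\eta^q|J-\beta|)$. The first three terms have integral at most $C\eta$. So does the last, by H\"older's inequality and \eqref{Jbeta} with $1/p=1-q$.
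\end{proof}

The maps $\Phi_g$ need not be injective, so the identifications $J$ need not descend to $M$. We combine the local estimates by pushing forward cutoff functions instead. Fix a smooth $\zeta:\R^n\to[0,1]$ with compact support in $\BB_8$ and $\zeta=1$ on $\BB_7$. Choose a maximal family of points $x_i$ for which the balls $B(x_i,\ell_i/5)$ are disjoint, where $\ell_i=\varepsilon r(x_i)$. Let $\Phi_i$ be the map $\Phi_g$ at $x_i$, and put
\[
B_i:=B(x_i,r(x_i)/4),\qquad V_i:=V(x_i),\qquad \nu_i(y):=\frac{V_i}{\ell_i^n}\sum_{z\in\Phi_i^{-1}(y)}\zeta(z).
\]

\begin{lemma}\label{partition}
The family $(B_i)$ is locally finite, with multiplicity at most $C$. Each $\nu_i$ is smooth with compact support in $B_i$, and
\[
\nu_i+r|\dd\nu_i|+r^2|\nabla^g\dd\nu_i|\le C,\qquad \nu:=\sum_i\nu_i\ge c.
\]
\end{lemma}

\begin{proof}
If $y\in B_i$, then $B(x_i,\ell_i/5)$ lies in $B(y,r(y))$ and has volume at least $cV(y)$, by \eqref{vol1} and \eqref{vol2}. This bounds the multiplicity. Local finiteness follows likewise, since $V$ is bounded below on compact sets. For any $y$, maximality gives an $i$ with $d_g(y,x_i)<(\varepsilon r(y)+\ell_i)/5$, and then $y\in B(x_i,\ell_i)$ because $r$ is $\frac12$-Lipschitz. Finally, $\nu_i$ is locally $V_i\ell_i^{-n}$ times a finite sum of compositions of $\zeta$ with local inverses of $\Phi_i$. The remaining claims now follow from Lemma \ref{charts}(i) and (ii).
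\end{proof}

For a section $\psi$ of $\Sigma_jM$ put $G_j\psi:=(\psi,r\nabla\psi)$.

\begin{theorem}\label{global}
There is a measurable function $m:M\to[0,C]$ with
\[
\int_M\frac m{rV}\,\dd\mu\le C\int_M\frac\delta{rV}\,\dd\mu
\qquad\text{and}\qquad
|\CC(\psi,\varphi)|\le\int_M\frac mr\,|G_h\psi|\,|G_g\varphi|\,\dd\mu
\]
for all compactly supported smooth $\psi$ and $\varphi$.
\end{theorem}

\begin{proof}
Let $\CC_i$ be the form $\CC$ of the metrics $\Phi_i^*g$ and $\Phi_i^*h$ on $\BB_8$. The integrand of $\CC$ is local, and linear in $\varphi$. So the change of variables formula gives
\[
\CC(\psi,\varphi)=\sum_i\CC(\psi,\nu_i\varphi/\nu)=\sum_i\frac{V_i}{\ell_i^n}\,\CC_i(\Phi_i^*\psi,\varphi_i),\qquad\varphi_i:=\zeta\,\Phi_i^*(\varphi/\nu).
\]
By Lemma \ref{partition}, $|\varphi_i|+\ell_i|\nabla\varphi_i|\le C|G_g\varphi|\circ\Phi_i$. Apply Theorem \ref{hpw} to $\CC_i$, with $J$ from Proposition \ref{rigid}. Since $\ell_i\asymp r$ on $B_i$, we obtain the second inequality with
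\[
m(y):=C\sum_i\frac{V_i}{\ell_i^n}\sum_{z\in\Phi_i^{-1}(y)\cap\BB_8}m_{x_i}(z).
\]
This function is bounded, by Lemma \ref{charts}(ii), Proposition \ref{rigid} and Lemma \ref{partition}. Using also \eqref{vol2} and \eqref{transfer},
\[
\int_M\frac m{rV}\,\dd\mu\le\sum_i\frac C{r(x_i)}\int_{\BB_8}m_{x_i}\,\dd z\le\sum_i\frac C{r(x_i)V_i}\int_{B_i}\delta\,\dd\mu\le C\int_M\frac\delta{rV}\,\dd\mu.\qedhere
\]
\end{proof}

We end the section with the operator estimates that go with Theorem \ref{global}.

\begin{lemma}\label{Aest}
Assume \eqref{condA} and put $A_j:=\sqrt{m/r}\;G_j$. Then $A_jE_j^\lambda$ is Hilbert--Schmidt for every $\lambda$, and $A_j$ is bounded from $\Dom(D_j)$, with the graph norm, to $L^2$.
\end{lemma}

\begin{proof}
Let $\psi\in\Ran E_j^\lambda$ and $x\in M$. In the frame $Q_j^{-1}$, the Dirac operator $\bar D$ of $\bar j$ is uniformly elliptic with coefficients bounded in $C^{0,1/2}$, and $\bar D\Phi_j^*\psi=\ell\,\Phi_j^*D_j\psi$. Apply the $L^p$-estimate in (A3) and the Sobolev embedding repeatedly, on shrinking balls, to the spinors $\bar D^l\Phi_j^*\psi$. After a number of steps depending only on $n$, this bounds $\Phi_j^*\psi$ and $\bar D\Phi_j^*\psi$ in $W^{1,2n}\subset C^{0,1/2}$. The Schauder estimate in (A3) then gives, for some $l_0=l_0(n)$,
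\[
\|\Phi_j^*\psi\|_{C^1(\BB_1)}\le C\sum_{l=0}^{l_0}\ell^{\,l}\,\|\Phi_j^*D_j^l\psi\|_{L^2(\BB_2)}.
\]
By \eqref{transfer},
\begin{equation}\label{pointwise}
|G_j\psi(x)|^2\le C\,\frac{(1+\lambda r(x))^{2l_0}}{V(x)}\,\|\psi\|^2\qquad(\psi\in\Ran E_j^\lambda).
\end{equation}
The first claim follows from Remark \ref{hs} and Theorem \ref{global}.

Now let $\psi\in\Dom(D_j)$. For $l\ge0$ put $M_l=\{2^{-l-1}<r\le2^{-l}\}$, $\psi_l'=E_j^{2^l}\psi$ and $\psi_l''=\psi-\psi_l'$. On $M_l$ we have $|G_j\psi_l'|^2\le C\|\psi\|^2/V$ by \eqref{pointwise}. Lemma \ref{cacc} with $f=\min(r,2^{-l})$, together with \eqref{scale}, gives
\[
\int_{M_l}|G_j\psi_l''|^2\,\dd\mu\le C\big(4^{-l}\|D_j\psi_l''\|^2+\|\psi_l''\|^2\big)\le C4^{-l}\|D_j\psi\|^2.
\]
Since $m/r\le C2^l$ on $M_l$, summation over $l$ yields
\[
\|A_j\psi\|^2\le C\|\psi\|^2\int_M\frac m{rV}\,\dd\mu+C\|D_j\psi\|^2\sum_{l\ge0}2^{-l}.\qedhere
\]
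\end{proof}

\section{Main Result}\label{secmain}

The terminology from scattering theory is recalled in Appendix \ref{abstract}.

\begin{theorem}\label{main}
Let $g$ and $h$ be complete quasi-isometric Riemannian metrics on $M$. Assume one of the following:

a) \eqref{condA} holds for some curvature scale $r$;

b) $\Ric_g$ and $\Ric_h$ are bounded from below by a constant $-K$, and \eqref{condB} holds.

\noindent Then for every integer $k\ge1$ the wave operators $\WW_\pm(D_h^k,D_g^k,I_{g,h})$ exist and are complete. They are partial isometries whose initial and final spaces are the absolutely continuous subspaces of $D_g^k$ and $D_h^k$. In particular, $\spec_{\mathrm{ac}}(D_g^k)=\spec_{\mathrm{ac}}(D_h^k)$.
\end{theorem}

\begin{proof}
We check conditions (i)--(iii) of Theorem \ref{BB} for $H_1=D_g$ and $H_2=D_h$.

a) Since $|\varrho-1|^2\le C\delta/r$, the operators $(\varrho-1)E_j^\lambda$ are Hilbert--Schmidt by \eqref{pointwise} and Remark \ref{hs}. This is (i). Theorem \ref{global} gives
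\[
|\CC(\psi,\varphi)|\le\|A_h\psi\|\,\|A_g\varphi\|
\]
for compactly supported smooth spinors. By Lemma \ref{Aest}, both sides are continuous in the graph norms, so the inequality holds on $\Dom(D_h)\times\Dom(D_g)$. Conditions (ii) and (iii) now follow from Lemma \ref{Aest}, with multiples of $A_jE_j^\lambda$ as the required operators.

b) Put $V(x)=\mu(B(x,1))$ and $\sigma=\delta(1+\omega)$. Let $(x_i)$ be a maximal $\frac12$-separated set, $U_i=B(x_i,\frac12)$ and $V_i=V(x_i)$. The $U_i$ cover $M$. By the Bishop--Gromov inequality, the balls $B(x_i,1)$ have bounded multiplicity, and $V\asymp V_i\asymp\mu(U_i)$ on $B(x_i,1)$. Set
\[
\sigma_i:=\Big(\frac1{V_i}\int_{U_i}\sigma^2\,\dd\mu\Big)^{1/2}.
\]
As $U_i\subset B(x,1)$ for $x\in U_i$, condition \eqref{condB} implies $\sum_i\sigma_i<\infty$.

Writing $E_j^\lambda=e^{-D_j^2}(e^{D_j^2}E_j^\lambda)$, we get $|E_j^\lambda\psi|^2\le C_\lambda\|\psi\|^2/V$ from (A4). Remark \ref{hs} then gives the first two of the estimates
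\begin{equation}\label{threeHS}
\|1_{B(x_i,1)}E_j^\lambda\|_{\HS}\le C_\lambda,\qquad\|1_{U_i}\sigma E_j^\lambda\|_{\HS}\le C_\lambda\sigma_i,\qquad\|1_{U_i}\nabla E_j^\lambda\|_{\HS}\le C_\lambda.
\end{equation}
The third follows from the first: apply Lemma \ref{cacc}, with a $2$-Lipschitz cutoff between $U_i$ and $B(x_i,1)$, to an orthonormal basis of $\Ran E_j^\lambda$ and sum. As $\sum\sigma_i^2<\infty$, the operators $\sigma E_j^\lambda$ are Hilbert--Schmidt. This implies (i).

Theorem \ref{hpw} with $J=\beta$, together with \eqref{dbeta}, shows that
\begin{equation}\label{Cb}
|\CC(\psi,\varphi)|\le C\int_M\big[\delta|\nabla\psi||\varphi|+\delta|\psi||\nabla\varphi|+\sigma|\psi||\varphi|\big]\dd\mu
\end{equation}
for $\varphi\in\Ran E_g^\lambda$ and compactly supported smooth $\psi$. By Lemma \ref{cacc} with $f=1$, the right side is at most $C\|D_h\psi\|\|\sigma\varphi\|+C'\|\psi\|\|\varphi\|$, where $C'$ is independent of $\psi$ and $\varphi$. So \eqref{Cb} extends to all $\psi\in\Dom(D_h)$, and the first half of (iii) holds. The second half follows by exchanging the roles of $\psi$ and $\varphi$.

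Finally, for those $i$ with $\sigma_i>0$ let
\[
A_{j,i}\psi:=1_{U_i}\big(\sigma_i^{1/2}\psi,\ \sigma_i^{1/2}\nabla\psi,\ \sigma_i^{-1/2}\sigma\psi\big).
\]
The right side of \eqref{Cb} is at most $C\sum_i\|A_{h,i}\psi\|\|A_{g,i}\varphi\|$. By \eqref{threeHS}, we have $\sum_i\|A_{j,i}E_j^\lambda\|_{\HS}^2\le C_\lambda\sum_i\sigma_i<\infty$. Hence (ii) holds with multiples of the operators $\psi\mapsto(A_{j,i}E_j^\lambda\psi)_i$.
\end{proof}

Both of the following examples live on $M=\R\times\mathbb T^{n-1}$, with the spin structure to which the coordinate frame lifts. Consider a complete metric $N(t)^2\dd t^2+\mathsf k_t$, where each $\mathsf k_t$ is translation invariant. The torus invariant spinors form a reducing subspace for its Dirac operator $D$, and for two such metrics $I_{g,h}$ respects these subspaces. Choose an invariant orthonormal frame that is parallel along the $t$-lines and has $e_1=N^{-1}\partial_t$. On invariant spinors,
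\[
D=\gamma_1N^{-1}\big(\partial_t+\tfrac14\partial_t\log\det\mathsf k_t\big).
\]
In terms of $\phi=(\det\mathsf k_t)^{1/4}\psi$ and $\tau(t)=\int_0^tN$, this is the operator $\gamma_1\partial_\tau$ in $L^2(\R,\dd\tau)$, which is purely absolutely continuous. If $\gamma_1\phi=-\ii\phi$, then $e^{-\ii TD}\phi=\phi(\cdot-T)$. Below, $\phi\ne0$ is such a function with compact support.

\begin{example}\label{ex1}
Let $\mathsf k$ be a fixed flat metric on the torus, and let
\[
g=\dd t^2+a(t)^2\mathsf k,\qquad h=(1+f(t))^2\dd t^2+a(t)^2\mathsf k,
\]
with $f\ge0$ smooth and bounded. Either let $a=1$, or let $a=1/\cosh t$ and assume that $f'$ is bounded. Then both metrics have bounded curvature, and $\mu(B(x,1))\asymp a^{n-1}$. So \eqref{condGT} is equivalent to $\int_\R f<\infty$.

Here $I_{g,h}\phi=\phi\circ\tau^{-1}$ with $\tau(t)=t+\int_0^tf$. Thus $e^{\ii TD_h}I_{g,h}e^{-\ii TD_g}\phi$ has norm at least $\|\phi\|$ and support $\tau(\operatorname{supp}\phi+T)-T$. If $f$ is not integrable at $\pm\infty$, this set leaves every compact set as $T\to\pm\infty$, and there is no limit. Hence \emph{both wave operators $\WW_\pm(D_h,D_g,I_{g,h})$ exist if and only if \eqref{condGT} holds.}

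The choice $f=(1+t^2)^{-1/2}$ shows that in \eqref{condGT} one can neither raise $\delta$ to a power $p>1$ nor, in view of the cusps, raise the volume to a power $p<1$. For $a=1$ and integrable $f$ with unbounded derivative, Theorem \ref{main} applies although $\omega\asymp|f'|$ is unbounded.
\end{example}

\begin{example}\label{ex2}
Let $n=3$, let $g$ be the standard flat metric, and let $b:\R\to(0,1]$ be any smooth function. Choose $\vartheta$ with $\vartheta'=1/\sinh^2b$, and put
\[
h=\dd t^2+Y_t^2,\qquad Y_t=e^{\vartheta(t)\mathsf j}\begin{pmatrix}e^{b(t)}&0\\0&e^{-b(t)}\end{pmatrix}e^{-\vartheta(t)\mathsf j},\qquad\mathsf j=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Then $h$ is quasi-isometric to $g$, and $\delta\asymp b$. On vectors tangent to the torus, $\mathscr A^{1/2}=Y$ and $\nabla^h_{\partial_t}=\partial_t+\frac12Y^{-2}(Y^2)'$. Therefore
\[
Y\circ\nabla^h_{\partial_t}\circ Y^{-1}-\partial_t=\tfrac12(Y^{-1}Y'-Y'Y^{-1})=2\vartheta'\sinh^2(b)\,\mathsf j=2\mathsf j.
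\]
In parallel frames that correspond under $\beta$ at $t=0$, this means $\beta=\exp(t\gamma_2\gamma_3)$. On the line $\ker(\gamma_1+\ii)$, the element $\gamma_2\gamma_3$ acts as $\epsilon\ii$ for a sign $\epsilon$. So
\[
\big(e^{\ii TD_h}I_{g,h}e^{-\ii TD_g}\phi\big)(t)=e^{\epsilon\ii(t+T)}\phi(t),
\]
and neither of the wave operators $\WW_\pm(D_h,D_g,I_{g,h})$ exists, however fast $b$ decays. Products with flat tori give such examples for every $n\ge3$.
\end{example}

\section{Application to Ricci Flow}\label{secflow}

In this section, objects belonging to a metric $g_s$ carry the index $s$, and constants may depend on the flow.

\begin{theorem}\label{flow}
Let $S>0$ and $\kappa\in\R$. Let $(g_s)_{s\in[0,S]}$ be a smooth family of metrics on $M$ with $\partial_sg_s=\kappa\Ric_s$, such that $g_0$ is complete and $|R_s|_s$ is bounded on $[0,S]\times M$. Assume one of the following:

a) $\displaystyle\int_0^S\!\!\int_M\frac{|\Ric_s(x)|_s}{\mu_0(B_0(x,1))}\,\dd\mu_0(x)\,\dd s<\infty$;

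b) $\kappa<0$ and $\displaystyle\int_M\frac{|\Ric_0(x)|_0}{\mu_0(B_0(x,1))}\,\dd\mu_0(x)<\infty$.

\noindent Then for all $s\in[0,S]$ and all integers $k\ge1$, the wave operators $\WW_\pm(D_s^k,D_0^k,I_{0,s})$ exist and are complete, and $\spec_{\mathrm{ac}}(D_s^k)=\spec_{\mathrm{ac}}(D_0^k)$.
\end{theorem}

\begin{proof}
For $v\ne0$ we have $|\partial_s\log g_s(v,v)|\le|\kappa||\Ric_s|_s$. So the metrics $g_s$ are uniformly quasi-isometric, hence complete, and $\delta_{0,s}\le C\int_0^S|\Ric_t|_t\,\dd t$. In case a), Theorem \ref{main} a) therefore applies with $r=1$.

It remains to show that b) implies a). After rescaling time, $\kappa=-2$. Shi's estimate \cite{Shi} gives $|\nabla^sR_s|_s\le C/\sqrt s$. Since $|\partial_s\nabla^s|\le C|\nabla^s\Ric_s|$, it follows that $|\nabla^s-\nabla^0|\le C$. Take the functions $\nu_i$ of Lemma \ref{partition} for $g=h=g_0$ and $r=1$. Then $|\Delta_s\nu_i|\le C$ for all $s$ and $i$, where $\Delta_s\ge0$ is the Laplace--Beltrami operator.

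The evolution equation of the Ricci tensor \cite{Top} and the curvature bound give
\[
(\partial_s+\Delta_s)|\Ric_s|^2\le-2|\nabla^s\Ric_s|^2+C|\Ric_s|^2.
\]
For $\tau>0$ the function $f_\tau=(|\Ric_s|^2+\tau)^{1/2}$ thus satisfies $(\partial_s+\Delta_s)f_\tau\le Cf_\tau$. Multiply by $\nu_i$, integrate in space and time, move $\Delta_s$ onto $\nu_i$, and let $\tau\to0$. Recall that $\partial_s\dd\mu_s=-\mathrm{scal}_s\,\dd\mu_s$ and $\sum\nu_i\ge c$. For
\[
y_i(s):=\frac1{V_i}\int_M\nu_i|\Ric_s|_s\,\dd\mu_s
\]
we obtain
\[
y_i(s)\le y_i(0)+C\int_0^s(\mathsf Ny(t))_i\,\dd t,\qquad(\mathsf Ny)_i:=\sum_{l:\,B_l\cap B_i\ne\emptyset}y_l.
\]
Here we used that $V_l\asymp V_i$ if $B_l$ meets $B_i$. By volume comparison, each $B_i$ meets at most $C$ of the $B_l$. So $\mathsf N$ is bounded on both $\ell^1$ and $\ell^\infty$, and it preserves positivity. The $y_i(s)$ are bounded uniformly in $i$ and $s$. On iterating the inequality, the remainder therefore tends to $0$ in $\ell^\infty$, and $y(s)\le e^{Cs\mathsf N}y(0)$ componentwise. Hence $\sum_iy_i(s)\le C\sum_iy_i(0)$ for $s\in[0,S]$. By Lemma \ref{partition}, $\sum_iy_i(s)$ is comparable to the inner integral in a).
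\end{proof}

Part a), applied on a time interval $[s_0,S]$, contains the Ricci flow theorem of \cite[Section 6]{BoGu}.

\appendix

\section{Tools from Analysis and Topology}\label{tools}

\noindent\textbf{(A1)} \emph{Harmonic coordinates} \cite{JK}. There are $c_n,C_n>0$ with the following property. Let $o$ be a point of a Riemannian $n$-manifold with metric $b$. Suppose that $\exp_o$ maps the ball of radius $\rho$ diffeomorphically onto $B_b(o,\rho)$, and that $|\sec_b|\le\rho^{-2}$ there. Then there is a smooth embedding $\chi:\BB_{c_n}\to B_b(o,\rho)$ with $\chi(0)=o$ such that $\bar b=\rho^{-2}\chi^*b$ has harmonic coordinate functions, $\frac14\le\bar b\le4$, and $\|\bar b\|_{C^{1,1/2}}\le C_n$.

\smallskip
\noindent\textbf{(A2)} \emph{Equations in divergence form} \cite[Chapter 5]{Mor}. Let $A$ be a smooth field of positive definite symmetric matrices and $X$ a smooth vector field on $\overline{\BB}_{10}$. The solution of $\Div(A\nabla w)=\Div X$ with zero boundary values satisfies $\|w\|_{W^{1,p}}\le C_p\|X\|_{L^p}$ for $1<p<\infty$. Solutions of $\Div(A\nabla v)=0$ satisfy $\|v\|_{C^{2,1/2}(\BB_9)}\le C\|v\|_{L^\infty(\BB_{10})}$. The constants depend on $A$ only through its ellipticity constant and its $C^{1,1/2}$-norm.

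\smallskip
\noindent\textbf{(A3)} \emph{First order systems} \cite[Chapter 6]{Mor}. Let $\bar D$ be a uniformly elliptic first order system on $\BB_t$ with coefficients in $C^{0,1/2}$. For $t'<t$, $1<p<\infty$ and smooth $\psi$,
\begin{align*}
\|\psi\|_{W^{1,p}(\BB_{t'})}&\le C\big(\|\bar D\psi\|_{L^p(\BB_t)}+\|\psi\|_{L^p(\BB_t)}\big),\\
\|\psi\|_{C^{1,1/2}(\BB_{t'})}&\le C\big(\|\bar D\psi\|_{C^{0,1/2}(\BB_t)}+\|\psi\|_{L^\infty(\BB_t)}\big).
\end{align*}
Here $C$ depends only on $n,p,t,t'$, the size of the system, the ellipticity constant and the $C^{0,1/2}$-norms of the coefficients.

\smallskip
\noindent\textbf{(A4)} \emph{Heat kernel bounds.} On a complete spin manifold with $\Ric\ge-K$ one has the domination $|e^{-D^2}\psi|\le e^{nK/4}e^{-\Delta}|\psi|$ \cite{Gue} and the Li--Yau bound $e^{-\Delta}(x,y)\le C/\mu(B(x,1))$ \cite{LY}. As in \cite[Section 4]{BoGu}, these combine with $\int e^{-\Delta}(x,y)\,\dd\mu(y)\le1$ to give $|e^{-D^2}\psi(x)|^2\le C\|\psi\|^2/\mu(B(x,1))$.

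\smallskip
\noindent\textbf{(A5)} \emph{For $n\ge2$, the inclusion $\GL_+(n)\to C(S^{n-1},\R^n\setminus\{0\})$ is injective on fundamental groups.} Indeed, $\GL_+(n)$ deformation retracts onto $\SO(n)$, and normalization followed by suspension maps the target to the space of based self-maps of $S^n$. The composition induces the Hopf--Whitehead homomorphism $\pi_1(\SO(n))\to\pi_{n+1}(S^n)$, which is an isomorphism \cite{Whi}.

\section{A Variant of the Belopol'skii--Birman Theorem}\label{abstract}

Let $H_1,H_2$ be self-adjoint operators in separable Hilbert spaces $\mathscr H_1,\mathscr H_2$, and let $I:\mathscr H_1\to\mathscr H_2$ be bounded. The wave operators are the strong limits
\[
\WW_\pm(H_2,H_1,I)=\lim_{t\to\pm\infty}e^{\ii tH_2}Ie^{-\ii tH_1}\pi_{\mathrm{ac}}(H_1),
\]
where $\pi_{\mathrm{ac}}$ projects onto the absolutely continuous subspace. They are \emph{complete} if $(\ker\WW_\pm)^\perp=\Ran\pi_{\mathrm{ac}}(H_1)$ and $\overline{\Ran\WW_\pm}=\Ran\pi_{\mathrm{ac}}(H_2)$. On $\Dom(H_2)\times\Dom(H_1)$ put
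\[
\CC(f_2,f_1)=\langle H_2f_2,If_1\rangle-\langle f_2,IH_1f_1\rangle.
\]
Pearson's theorem (\cite{Pea}, see also \cite[Chapter 6]{Yaf}) states that the wave operators exist if $\CC$ is the form of a trace class operator. The next result follows from it along the lines of the Belopol'skii--Birman theorem \cite[Theorem XI.13]{RS}, with (iii) in the role of Birman's subordination condition. Let $E_l^\lambda=1_{[-\lambda,\lambda]}(H_l)$.

\begin{theorem}\label{BB}
Assume that the following hold for every $\lambda\ge1$.
\begin{itemize}
\item[(i)] $(I^*I-1)E_1^\lambda$ and $(II^*-1)E_2^\lambda$ are compact.
\item[(ii)] There are Hilbert--Schmidt operators $S_l$ on $\mathscr H_l$, with values in some Hilbert spaces, such that $|\CC(f_2,f_1)|\le\|S_2f_2\|\|S_1f_1\|$ for $f_l\in\Ran E_l^\lambda$.
\item[(iii)] There are compact operators $K_l$ on $\mathscr H_l$, with values in some Hilbert spaces, and a number $C_\lambda$ such that
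\[
|\CC(f_2,f_1)|\le\|H_2f_2\|\|K_1f_1\|+C_\lambda\|f_2\|\|f_1\|
\]
for $f_2\in\Dom(H_2)$, $f_1\in\Ran E_1^\lambda$, and
\[
|\CC(f_2,f_1)|\le\|K_2f_2\|\|H_1f_1\|+C_\lambda\|f_2\|\|f_1\|
\]
for $f_2\in\Ran E_2^\lambda$, $f_1\in\Dom(H_1)$.
\end{itemize}
Then for every integer $k\ge1$ the wave operators $\WW_\pm(H_2^k,H_1^k,I)$ exist, are complete, and are partial isometries. In particular, the absolutely continuous parts of $H_1^k$ and $H_2^k$ are unitarily equivalent.
\end{theorem}

\begin{proof}
For $N\ge1$ let $I_N=E_2^NIE_1^N$. The bounded operator $T=H_2I_N-I_NH_1$ has the form $\CC(E_2^N\,\cdot,E_1^N\,\cdot)$. By (ii) with $\lambda=N$, we can write $T=(S_2E_2^N)^*X(S_1E_1^N)$ with a contraction $X$. So $T$ is trace class. Since $T=E_2^NTE_1^N$, the operator
\[
H_2^kI_N-I_NH_1^k=\sum_{l=0}^{k-1}H_2^lTH_1^{k-1-l}
\]
is trace class too. By Pearson's theorem, $\WW_\pm(H_2^k,H_1^k,I_N)$ exist.

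Let $f\in\Ran E_1^\lambda$ be absolutely continuous for $H_1^k$. As $\lambda$ varies, such vectors are dense in $\Ran\pi_{\mathrm{ac}}(H_1^k)$. The vectors $f_t=e^{-\ii tH_1^k}f$ tend weakly to $0$ as $t\to\pm\infty$. For $N\ge\lambda$ put $z=(I-I_N)f_t=(1-E_2^N)If_t$. There is $f_2\in\Dom(H_2)$ with $H_2f_2=z$ and $\|f_2\|\le\|z\|/N$. Then
\[
\|z\|^2=\langle H_2f_2,If_t\rangle=\CC(f_2,f_t)+\langle f_2,IH_1f_t\rangle,
\]
and (iii) gives $\|z\|\le\|K_1f_t\|+(C_\lambda+\lambda\|I\|)\|f\|/N$. As $K_1$ is compact,
\[
\lim_{N\to\infty}\limsup_{t\to\pm\infty}\|(I-I_N)f_t\|=0.
\]
Hence $e^{\ii tH_2^k}If_t$ is Cauchy as $t\to\pm\infty$, and $W:=\WW_\pm(H_2^k,H_1^k,I)$ exists. By (i), $\|If_t\|\to\|f\|$, so $W$ is isometric on $\Ran\pi_{\mathrm{ac}}(H_1^k)$.

The hypotheses are unchanged if we exchange $H_1$ and $H_2$ and replace $I$ by $I^*$. So $W':=\WW_\pm(H_1^k,H_2^k,I^*)$ exists and is isometric on $\Ran\pi_{\mathrm{ac}}(H_2^k)$. By the intertwining property, $W$ and $W'$ take values in the absolutely continuous subspaces, and therefore $W'=W^*$. Thus $W$ maps $\Ran\pi_{\mathrm{ac}}(H_1^k)$ unitarily onto $\Ran\pi_{\mathrm{ac}}(H_2^k)$.
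\end{proof}

\begin{thebibliography}{99}

\bibitem{BMR} L. Bandara, A. McIntosh, A. Ros\'en, \emph{Riesz continuity of the Atiyah--Singer Dirac operator under perturbations of the metric}, Math. Ann. 370 (2018), 863--915.

\bibitem{Bau} R. Baumgarth, \emph{Scattering theory for the Hodge Laplacian}, arXiv:2007.06447.

\bibitem{BGM} F. Bei, B. G\"uneysu, J. M\"uller, \emph{Scattering theory of the Hodge--Laplacian under a conformal perturbation}, J. Spectr. Theory 7 (2017), 235--267.

\bibitem{BoGu} S. Boldt, B. G\"uneysu, \emph{Scattering theory and spectral stability under a Ricci flow for Dirac operators}, Ann. Fac. Sci. Toulouse Math. (6) 33 (2024), 785--829. Statements and section numbers are quoted from arXiv:2003.10204.

\bibitem{BG92} J.-P. Bourguignon, P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992), 581--599.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

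\bibitem{CDM} S. Conti, G. Dolzmann, S. M\"uller, \emph{Optimal rigidity estimates for maps of a compact Riemannian manifold to itself}, arXiv:2402.06448.

\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{Gue} B. G\"uneysu, \emph{Covariant Schr\"odinger semigroups on Riemannian manifolds}, Birkh\"auser, 2017.

\bibitem{GM} B. G\"uneysu, M. Marot, \emph{A note on the scattering theory of Kato--Ricci manifolds}, arXiv:2411.03204.

\bibitem{GT} B. G\"uneysu, A. Thalmaier, \emph{Scattering theory without injectivity radius assumptions, and spectral stability for the Ricci flow}, Ann. Inst. Fourier 70 (2020), 437--456.

\bibitem{HPW} R. Hempel, O. Post, R. Weder, \emph{On open scattering channels for manifolds with ends}, J. Funct. Anal. 266 (2014), 5526--5583.

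\bibitem{JK} J. Jost, H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982), 27--77.

\bibitem{KMS} R. Kupferman, C. Maor, A. Shachar, \emph{Reshetnyak rigidity for Riemannian manifolds}, Arch. Ration. Mech. Anal. 231 (2019), 367--408.

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{Mor} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem{Pea} D. B. Pearson, \emph{A generalization of the Birman trace theorem}, J. Funct. Anal. 28 (1978), 182--186.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical physics III: Scattering theory}, Academic Press, 1979.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

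\bibitem{Top} P. Topping, \emph{Lectures on the Ricci flow}, Cambridge University Press, 2006.

\bibitem{Whi} G. W. Whitehead, \emph{On the homotopy groups of spheres and rotation groups}, Ann. of Math. 43 (1942), 634--640.

\bibitem{Yaf} D. R. Yafaev, \emph{Mathematical scattering theory: General theory}, American Mathematical Society, 1992.

\end{thebibliography}

\end{document}
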